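\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}

\begin{document}

\title[Isometric copies of balls]{Isometric copies of balls and flat pieces of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isometric embedding, Lipschitz-free space, Polyhedral space, Chebyshev subspace}
\subjclass[2020]{Primary 46B04; Secondary 46B03, 46B20, 41A65}

\begin{abstract}
A Banach space can contain an isometric copy of the Euclidean disc and no Euclidean plane. More generally, we characterize the separable Banach spaces $X$ which embed linearly and isometrically into every Banach space containing the unit ball of $X$, or containing a suitable compact subset of $X$. In finite dimensions, these are exactly the polyhedral spaces. This answers two questions of Dutrieux and Lancien. A renorming of the opposite kind gives a separable Banach space without non-trivial Chebyshev subspaces.
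\end{abstract}
\maketitle

\section{Introduction and main results}

Let $M$ be a metric space and $X$ be a Banach space. We say that $M$ \emph{represents} $X$ if every Banach space containing an isometric copy of $M$ has a subspace linearly isometric to $X$. Throughout the paper, Banach spaces are real and subspaces are closed.

Building on a theorem of T.~Figiel \cite{figiel}, G.~Godefroy and N.~J.~Kalton \cite{godkal} proved that every separable Banach space represents itself. This is a counterpart of the Mazur--Ulam theorem for isometries which are not onto. For surjective isometries, a bounded part of the space suffices: by a theorem of P.~Mankiewicz \cite{mankiewicz}, Banach spaces with isometric unit balls are linearly isometric.

Y.~Dutrieux and G.~Lancien \cite{dutlan} looked for a similar localization of the Godefroy--Kalton theorem. They found a compact set which represents $C([0,1])$, and they raised two questions. \emph{Is every separable Banach space represented by its unit ball? Is it represented by one of its compact subsets?} They obtained positive results for finite-dimensional polyhedral spaces, for $c_0$ and for $\ell_1$. Later, Y.~Zhou, Z.~Zhang and C.~Liu \cite{zzl} answered the first question positively under a convexity assumption on the ambient space. As far as we know, both questions have remained open, even for the Euclidean plane.

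We answer both questions in the negative, and we determine the spaces for which the answers are positive. Let $Z$ be a bounded subset of a Banach space $W$. A subspace $E\subset W$ will be called \emph{flat over $Z$} if there is a countable set $D\subset W$, whose closed linear span contains $E$, such that every $x\in E$ admits sequences $z_k\in Z$ and $w_k^*\in B_{W^*}$ with
\begin{equation}\label{flat}
w_k^*(x)\to\|x\|,\qquad \|z_k\pm d\|-w_k^*(z_k\pm d)\to 0,\quad d\in D.
\end{equation}
Roughly speaking, every point of $E$ is normed by a functional whose face is wide, and the width does not depend on the point.

\begin{theorem}\label{main1}
Let $W$ and $X$ be separable Banach spaces, $\dim X\geq 2$.

{\rm (a)} The ball $B_W$ represents $X$ if and only if $X$ is linearly isometric to a subspace of $W$ which is flat over a bounded set.

{\rm (b)} Some compact subset of $W$ represents $X$ if and only if $X$ is linearly isometric to a subspace of $W$ which is flat over a compact set.
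\end{theorem}

In finite dimensions, it follows that the result of \cite{dutlan} cannot be extended to any further space.

\begin{corollary}\label{cor1}
A finite-dimensional Banach space is represented by its unit ball if and only if it is polyhedral.
\end{corollary}

The criterion also decides the questions for classical infinite-dimensional spaces, where their answers may differ.

\begin{corollary}\label{cor2}
{\rm (a)} The unit ball of a separable locally uniformly convex space, such as $\ell_p$ or $L_p([0,1])$ with $1<p<\infty$, represents no space of dimension at least $2$.

{\rm (b)} The same holds for every compact subset of a separable strictly convex space.

{\rm (c)} Each of the spaces $c_0$ and $L_1([0,1])$ is represented by its unit ball, but by none of its compact subsets.
\end{corollary}

For instance, there is a separable Banach space which contains an isometric copy of $B_{\ell_2}$ and has no two-dimensional Euclidean subspace.

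Our method comes from a paper of O.~Kurka \cite{kurka} on universal spaces. He equips a superspace of a given space with two comparable norms which agree exactly on the given space. Then he adds a strictly convex ingredient which acts only where the two norms differ. All line segments of the new unit sphere are thereby confined to the set where the norms agree.

We modify this scheme in two ways. Strict convexity cannot exclude a Euclidean plane, so we replace it with a large number of small corners. These confine all copies of any prescribed space (Lemma~\ref{lemma1}). Moreover, our two norms agree not on a subspace but on a cone in a Lipschitz-free space, which is large enough to keep the distances of $M$ (Lemma~\ref{lemma2}). This yields the ``only if'' parts of Theorem~\ref{main1}. The ``if'' parts follow the pattern of \cite{dutlan}, where Figiel's argument is localized and combined with the Godefroy--Kalton lifting.

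The norm from \cite{kurka} removes segments from the sphere. The opposite task, to plant segments in prescribed directions, leads to an older problem. A subspace $Y$ of a Banach space is \emph{Chebyshev} if every point of the space has exactly one nearest point in $Y$. A.~L.~Garkavi \cite{garkavi} found a non-separable Banach space with no non-trivial Chebyshev subspace, and the question of a separable example goes back to his work (see also \cite{singer}). We are not aware of an earlier answer.

\begin{theorem}\label{main2}
There exists an infinite-dimensional separable Banach space $G$ whose only Chebyshev subspaces are $\{0\}$ and $G$.
\end{theorem}

The proof of Theorem~\ref{main2} is independent of Theorem~\ref{main1}. It resembles the construction in \cite{kurka} in prescribing the shape of the sphere separately along a subspace and away from it.

\section{Preliminaries}

For a metric space $M$, let $\Lip(M)$ be the space of Lipschitz functions on $M$ modulo constants, normed by the Lipschitz constant. The \emph{Lipschitz-free space} $\F(M)$ is the closed linear span in $\Lip(M)^*$ of the functionals
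$$ m(u,v): f\mapsto f(u)-f(v),\quad u,v\in M. $$
The following facts are standard (see e.g. \cite{godkal}). The norm of $m(u,v)$ is the distance of $u$ and $v$, and $\F(M)^*=\Lip(M)$. Every Lipschitz mapping $U$ from $M$ into a Banach space induces a linear operator $\widehat U$ on $\F(M)$ with $\widehat U m(u,v)=U(u)-U(v)$, whose norm is the Lipschitz constant of $U$. If $M$ is a subset of a Banach space, the operator induced by the inclusion is denoted by $\beta$.

For $K\subset M$, we identify $\F(K)$ with the closed linear span of $\{m(u,v):u,v\in K\}$ in $\F(M)$, where $\F(\emptyset)=\{0\}$. The next result is proved in \cite{aliper}.

\begin{theorem}[Aliaga, Perneck\'a]\label{inter}
Let $M$ be a bounded complete metric space and $\{K_i\}$ be a family of closed subsets of $M$. Then $\bigcap_i\F(K_i)=\F(\bigcap_i K_i)$.
\end{theorem}

In \cite{aliper}, all the sets contain a base point. To get the form above, add to $M$ an isolated base point $o$ and note that $\F(K)$ is the kernel of $\mathbf{1}_M$ in $\F(K\cup\{o\})$.

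We also use the lifting theorem of \cite{godkal} in its version for convex sets (see \cite{godoza}).

\begin{theorem}[Godefroy, Kalton]\label{lift}
Let $Q$ be a compact convex subset of a Banach space with $0\in Q$, and let $V$ be its closed linear span. Then there is a linear operator $R:V\to\F(Q)$ such that $\|R\|\leq1$ and $\beta Rx=x$ for $x\in V$.
\end{theorem}

To recall the operator, take linearly independent $x_n\in2^{-n}Q$ with dense span in $V$. Then $Rx_n$ is the average of $m(x_n+\sum_{k\neq n}t_kx_k,\sum_{k\neq n}t_kx_k)$ over $t_k\in[0,1]$. For $x$ in the span, $\langle f,Rx\rangle$ is an average of derivatives of $f$ in the direction $x$, which gives $\|Rx\|\leq\|x\|$.

A Banach space is \emph{polyhedral} if the unit ball of each of its finite-dimensional subspaces is a polytope. The last two results are needed only for Theorem~\ref{main2}. For the first one, see \cite[Section~6]{flp}. The second one comes from \cite{gasparis}, following an example of D.~H.~Leung \cite{leung}.

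\begin{theorem}[Fonf]\label{fonf}
Let $G$ be a separable polyhedral space. Then there are $f_1,f_2,\ldots\in B_{G^*}$ such that $\|x\|=\max_n|f_n(x)|$ for every $x\in G$. Every infinite-dimensional subspace of $G$ contains an isomorphic copy of $c_0$.
\end{theorem}

\begin{theorem}[Gasparis]\label{gasp}
There exists a separable polyhedral space with a quotient isomorphic to $\ell_2$.
\end{theorem}

\section{First lemma}

\begin{lemma}\label{lemma1}
Let $(A,\|\cdot\|)$ and $X$ be separable Banach spaces, $\dim X\geq2$. Let $\|\cdot\|_0$ be a norm on $A$ with $\frac12\|a\|\leq\|a\|_0\leq\|a\|$. Then there is a norm $\tn{\cdot}$ on $A$ such that

{\rm (I)} $\|a\|_0\leq\tn{a}\leq\|a\|$ for $a\in A$,

{\rm (II)} every linear isometry $T$ of $X$ into $(A,\tn{\cdot})$ satisfies $\|Tx\|_0=\|Tx\|$ for all $x\in X$.
\end{lemma}

The norm will have more corners than $X$ on every plane in which $\|\cdot\|_0$ and $\|\cdot\|$ differ. By the \emph{jump} of a convex function $\varphi:\mathbb{R}\to\mathbb{R}$ at $t$ we mean the number $\varphi'_+(t)-\varphi'_-(t)$. Adding a convex function does not decrease any jump. Let $\nu(\varphi,\delta)$ be the number of points at which the jump of $\varphi$ is at least $\delta$.

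\begin{claim}\label{claim11}
If $\varphi$ is convex and Lipschitz, then $\delta\,\nu(\varphi,\delta)\to0$ as $\delta\to0+$.
\end{claim}

\begin{proof}
The non-zero jumps $J_1,J_2,\ldots$ have a finite sum. In the expression $\delta\,\nu(\varphi,\delta)=\sum_l\delta\,\mathbf{1}_{\{J_l\geq\delta\}}$, the $l$-th term tends to $0$ and is dominated by $J_l$.
\end{proof}

\begin{claim}\label{claim12}
Let $u,v\in A$ be linearly independent and $\|u\|_0\leq1\leq\|v\|$. Let $g\in B_{A^*}$ satisfy $g(u)\geq\|u\|_0+\eta$, where $\eta>0$. Then there is $t\in\mathbb{R}$ with $g(u+tv)=\|u+tv\|_0>0$ at which the function
$$ s\mapsto\max\big\{\|u+sv\|_0,\,|g(u+sv)|\big\} $$
has a jump of at least $\eta/4$.
\end{claim}

\begin{proof}
The function $\psi(s)=g(u+sv)-\|u+sv\|_0$ is concave and $\psi(0)\geq\eta$. As $g(u)\leq\|u\|\leq2$ and $\|v\|_0\geq\frac12$, we have
$$ \psi(4)+\psi(-4)\leq 2g(u)-8\|v\|_0\leq0. $$
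Replacing $v$ with $-v$ if necessary, we find $t\in(0,4]$ with $\psi(t)=0$. By concavity, $\psi>0$ on $[0,t)$, $\psi<0$ on $(t,\infty)$ and $\psi'_+(t)\leq-\eta/4$. Since $u+tv\neq0$, we have $g(u+sv)>0$ for $s$ near $t$. For such $s$, the function in question equals
$$ g(u+sv)+\max\{-\psi(s),0\}. $$
Its jump at $t$ is therefore $-\psi'_+(t)\geq\eta/4$.
\end{proof}

We can now define the norm. Let $x_1,x_2,\ldots$ be dense in $S_X$. For each $j$, choose $y_j\in S_X$ which is not a multiple of $x_j$, and put $\varphi_j(t)=\|x_j+ty_j\|$. Let $g_1,g_2,\ldots\in B_{A^*}$ be such that $\|a\|=\sup_ig_i(a)$ for $a\in A$.

Let $(i_n,j_n,m_n)$, $n=1,2,\ldots$, enumerate all triples of positive integers, and let $\gamma_n=2^{-n}/(4m_n)$. Claim~\ref{claim11} provides $N_n\in\mathbb{N}$ with
\begin{equation}\label{few}
\nu(\varphi_{j_n},\gamma_n/N_n)<N_n.
\end{equation}
Choose a set $\Theta_n\subset(1-1/m_n,1]$ with $N_n$ elements and define
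$$ \tn{a}=\sum_{n=1}^{\infty}\frac{1}{2^nN_n}\sum_{\theta\in\Theta_n}\max\big\{\|a\|_0,\,\theta|g_{i_n}(a)|\big\},\quad a\in A. $$
This is an average of norms lying between $\|\cdot\|_0$ and $\|\cdot\|$, so (I) holds.

Suppose that (II) fails for some $T$. By density, there is $j$ such that $u=Tx_j$ satisfies $\|u\|_0<\|u\|$. The vectors $u$ and $v=Ty_j$ are linearly independent, and $\|u\|_0\leq1\leq\|v\|$ by (I). Choose $i$ and $m$ with
$$ (1-1/m)\,g_i(u)\geq\|u\|_0+1/m, $$
and let $n$ be the index of $(i,j,m)$. For every $\theta\in\Theta_n$, we apply Claim~\ref{claim12} with $g=\theta g_i$ and $\eta=1/m$, obtaining a point $t_\theta$. These points are distinct, because
$$ \theta=\|u+t_\theta v\|_0/g_i(u+t_\theta v). $$
At each of them, the function $\varphi_j(t)=\tn{u+tv}$ has a jump of at least $2^{-n}N_n^{-1}/(4m)=\gamma_n/N_n$. This contradicts (\ref{few}), and Lemma~\ref{lemma1} is proved.

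\section{Second lemma}

\begin{lemma}\label{lemma2}
Let $M$ be a closed bounded subset of a separable Banach space $W$, with at least two points. Then there is a norm $\|\cdot\|_0$ on $\F(M)$ such that

{\rm (i)} $\frac12\|\mu\|\leq\|\mu\|_0\leq\|\mu\|$ for $\mu\in\F(M)$,

{\rm (ii)} $\|m(u,v)\|_0=\|u-v\|$ for $u,v\in M$,

{\rm (iii)} whenever $\|\mu\|_0=\|\mu\|>0$, there are a closed set $K\subset M$ with $\mu\in\F(K)$ and sequences $z_k\in M-M$, $w_k^*\in B_{W^*}$ satisfying
$$ w_k^*(\beta\mu)\to\|\mu\|,\qquad \|z_k+d\|-w_k^*(z_k+d)\to0,\quad d\in K-K. $$
\end{lemma}

For distinct $a,b\in M$, we consider the functions
$$ e_{ab}(u)=\|a-u\|+\|u-b\|-\|a-b\|,\qquad f_{ab}(u)=\frac{\|a-b\|\,\|u-b\|}{\|a-u\|+\|u-b\|} $$
on $M$. The functions $f_{ab}$ originate in \cite{ikw}. The next estimate is known from \cite{gpr}, and such functions were used to locate supports in \cite{aliper}. We denote the diameter of $M$ by $\varrho$.

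\begin{claim}\label{claim21}
For $u,v\in M$, we have
$$ |f_{ab}(u)-f_{ab}(v)|\leq\frac{\varrho}{\varrho+\max\{e_{ab}(u),e_{ab}(v)\}}\,\|u-v\|. $$
\end{claim}

\begin{proof}
Let $p,q$ be the distances of $u$ from $a,b$, and let $p',q'$ be those of $v$. Then
$$ \Big|\frac{q}{p+q}-\frac{q'}{p'+q'}\Big|=\frac{|q(p'-p)+p(q-q')|}{(p+q)(p'+q')}\leq\frac{\|u-v\|}{\|a-b\|+e_{ab}(v)}. $$
We multiply by $\|a-b\|$, and we use $\|a-b\|\leq\varrho$ and the symmetry between $u$ and $v$.
\end{proof}

Let us define
$$ \|\mu\|_0=\max\Big\{\frac12\|\mu\|,\;\sup_{a\neq b}|\langle f_{ab},\mu\rangle|\Big\},\quad\mu\in\F(M). $$
Properties (i) and (ii) hold because each $f_{ab}$ is $1$-Lipschitz and $f_{ab}(a)-f_{ab}(b)=\|a-b\|$.

To prove (iii), fix $\mu$ with $\|\mu\|_0=\|\mu\|>0$. As $f_{ab}+f_{ba}$ is constant, there are $a_k\neq b_k$ such that $f_k=f_{a_kb_k}$ satisfy $\langle f_k,\mu\rangle\to\|\mu\|$. The functions $f_k$ and $e_k=e_{a_kb_k}$ are uniformly bounded and $2$-Lipschitz, and $M$ is separable. So, after passing to a subsequence, they converge pointwise to Lipschitz functions $f$ and $e\geq0$. Then $\langle f,\mu\rangle=\|\mu\|$, and the inequality of Claim~\ref{claim21} holds for $f$ and $e$. We put
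$$ K=\{u\in M:e(u)=0\}. $$

\begin{claim}\label{claim22}
We have $\mu\in\F(K)$.
\end{claim}

\begin{proof}
Given $\eta>0$, let $K_\eta=\{u\in M:e(u)\leq\eta\}$. Let $g$ be a $1$-Lipschitz function which is constant on $K_\eta$. Then both functions
$$ f\pm\frac{\eta}{\varrho+\eta}\,g $$
are $1$-Lipschitz. Indeed, either $u,v\in K_\eta$ and $g(u)=g(v)$, or else $|f(u)-f(v)|\leq\frac{\varrho}{\varrho+\eta}\|u-v\|$. Since $\langle f,\mu\rangle=\|\mu\|$, we get $\langle g,\mu\rangle=0$. Thus $\mu\in\F(K_\eta)$ by the Hahn--Banach theorem, and it remains to apply Theorem~\ref{inter}.
\end{proof}

Let $z_k=a_k-b_k$, and let $w_k^*\in B_{W^*}$ be such that $w_k^*(z_k)=\|z_k\|$.

\begin{claim}\label{claim23}
The sequences $z_k$ and $w_k^*$ satisfy both limit relations in {\rm (iii)}.
\end{claim}

\begin{proof}
The function $\Delta_k(w)=\|w\|-w_k^*(w)$ is non-negative and subadditive, and
$$ \Delta_k(a_k-u)+\Delta_k(u-b_k)=e_k(u),\quad u\in M. $$
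For $u,v\in K$, this gives the second relation:
$$ \Delta_k(z_k+u-v)\leq\Delta_k(u-b_k)+\Delta_k(a_k-v)\leq e_k(u)+e_k(v)\to0. $$
Further, both $w_k^*(u-b_k)$ and $f_k(u)$ lie between $\|u-b_k\|-e_k(u)$ and $\|u-b_k\|$. Hence $w_k^*(u-v)\to f(u)-f(v)$ for $u,v\in K$. The bounded sequence $w_k^*\circ\beta$ therefore converges to $f$ pointwise on $\F(K)$. By Claim~\ref{claim22}, $w_k^*(\beta\mu)\to\langle f,\mu\rangle=\|\mu\|$.
\end{proof}

This completes the proof of Lemma~\ref{lemma2}.

\section{Third lemma}

The following lemma serves only for Theorem~\ref{main2}.

\begin{lemma}\label{lemma3}
Let $G$ be a separable Banach space. Assume that every $r\in S_G$ admits $\delta>0$ and a subspace $H$ such that $G/H$ is reflexive and $r+\delta B_H\subset S_G$. Then no proper subspace of $G$ which contains an isomorphic copy of $c_0$ is Chebyshev.
\end{lemma}

Suppose that $Y$ is such a Chebyshev subspace. There are $r\in G$ with $\|r\|=\dist(r,Y)=1$ and $f\in S_{G^*}$ with $f(r)=1$ and $f|_Y=0$. Consider the convex set
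$$ F=\{x\in B_G:f(x)=1\}. $$
If $y\in Y$ and $x-y\in F$, then $y$ is the nearest point to $x$ in $Y$.

Let $\delta$ and $H$ correspond to $r$. As $f(r\pm h)\leq1$ for $h\in\delta B_H$, we have $f|_H=0$ and $r+\delta B_H\subset F$.

Let $y_1,y_2,\ldots\in Y$ be equivalent to the canonical basis of $c_0$. Every operator from $c_0$ into a reflexive space is compact, and so $\dist(y_k,H)\to0$. Passing to a subsequence, we find $h_k\in H$ with $\sum_k\|y_k-h_k\|<\infty$. After multiplying both sequences by a small constant, all finite sums $\sum_ka_kh_k$ with $|a_k|\leq1$ belong to $\delta B_H$.

\begin{claim}\label{claim31}
There is a bounded linear operator $L:\ell_\infty\to Y$ which maps the $k$-th unit vector to $y_k$ for every $k$.
\end{claim}

\begin{proof}
For $a\in B_{\ell_\infty}$, let $x_a=r+\sum_ka_k(y_k-h_k)$. We have $f(x_a)=1$ and
$$ x_a-\sum_{k\leq n}a_ky_k=\Big(r-\sum_{k\leq n}a_kh_k\Big)+\sum_{k>n}a_k(y_k-h_k). $$
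The first term on the right belongs to $F$ and the second one tends to $0$. Therefore $\dist(x_a,Y)=1$, and there is exactly one $La\in Y$ with $x_a-La\in F$.

The mapping $a\mapsto x_a$ is affine and $F$ is convex, so uniqueness shows that $L$ is affine. It is bounded and $L0=0$, hence it extends to a bounded linear operator. If $a$ is the $k$-th unit vector, then $x_a-y_k=r-h_k\in F$, which means that $La=y_k$.
\end{proof}

By Sobczyk's theorem, the separable space $Y$ admits a projection onto the closed linear span of $y_1,y_2,\ldots$. Together with Claim~\ref{claim31}, this yields a projection of $\ell_\infty$ onto $c_0$. By Phillips' theorem, no such projection exists. Lemma~\ref{lemma3} is proved.

\section{Proof of main results}

Let $W$ and $X$ be as in Theorem~\ref{main1}. Since the set $D$ in the definition of flatness is countable, a diagonal argument shows that it suffices to verify (\ref{flat}) for $x$ in a dense subset of $E$.

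\begin{claim}\label{claim41}
If a closed bounded set $M\subset W$ represents $X$, then $X$ is linearly isometric to a subspace of $W$ which is flat over $M-M$.
\end{claim}

\begin{proof}
Clearly, $M$ has at least two points. Let $\|\cdot\|_0$ be the norm on the separable space $\F(M)$ from Lemma~\ref{lemma2}, and let $\tn{\cdot}$ be the corresponding norm from Lemma~\ref{lemma1}. By (I) and (ii), $\tn{m(u,v)}=\|u-v\|$. So, for a fixed $u_0\in M$, the mapping $u\mapsto m(u,u_0)$ embeds $M$ isometrically into $(\F(M),\tn{\cdot})$. By the assumption, there is a linear isometry $T$ of $X$ into this space. Properties (I) and (II) give
$$ \|Tx\|_0=\|Tx\|=\|x\|,\quad x\in X. $$

By Theorem~\ref{inter}, there is a smallest closed set $S\subset M$ with $TX\subset\F(S)$. Let $V_1,V_2,\ldots$ be those members of a countable open base of $M$ which meet $S$. By minimality, each
$$ X_n=\{x\in X:Tx\in\F(S\setminus V_n)\} $$
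is a proper subspace of $X$. The set $X'=X\setminus\bigcup_nX_n$ is thus dense by the Baire theorem.

Let $x\in X'$, and let $K$, $z_k$ and $w_k^*$ be given by (iii) for $\mu=Tx$. By Theorem~\ref{inter}, $Tx\in\F(K\cap S)$. If $S\not\subset K$, then some $V_n$ is disjoint from $K$, and so $x\in X_n$, which is not the case. Hence $S\subset K$, and we obtain
$$ w_k^*(\beta Tx)\to\|x\|,\qquad\|z_k\pm d\|-w_k^*(z_k\pm d)\to0,\quad d\in S-S. $$
As $\|\beta\|\leq1$, it follows that $\|\beta Tx\|=\|x\|$ on $X'$, and therefore on $X$. The subspace $E=\beta TX$ lies in the closed linear span of $S-S$. So it is flat over $M-M$, with any countable dense subset of $S-S$ in the role of $D$.
\end{proof}

\begin{claim}\label{claim42}
If a subspace $E\subset W$ is flat over $Z$, then there is a compact set $Q\subset W$ such that $Q\cup Z\cup(-Z)$ represents $E$.
\end{claim}

\begin{proof}
Let $D=\{d_1,d_2,\ldots\}$ be the set from the definition. Choose $c_i>0$ with $\sum_ic_i\leq1$ and $\sum_ic_i\|d_i\|<\infty$, and put
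$$ Q=\Big\{\sum_it_ic_id_i:|t_i|\leq1\Big\}. $$
This is a compact convex symmetric subset of $\overline{\mathrm{co}}\,(D\cup-D)$ whose closed linear span contains $E$. Let $R$ be the operator from Theorem~\ref{lift}.

Let $U$ be an isometry of $Q\cup Z\cup(-Z)$ into a Banach space $Y$, and let $\widehat U:\F(Q)\to Y$ be induced by $U|_Q$. The operator $\widehat UR$ has norm at most $1$. We show that it is an isometry on $E$.

Given $x\in E$, take $z_k$ and $w_k^*$ satisfying (\ref{flat}). The functions $\Delta_k(w)=\|w\|-w_k^*(w)$ are non-negative, convex and $2$-Lipschitz. Hence $\Delta_k(z_k\pm q)\to0$ for every $q\in Q$. Choose $y_k^*\in B_{Y^*}$ with $y_k^*(U(z_k)-U(-z_k))=2\|z_k\|$. For $q\in Q$,
\begin{align*}
y_k^*\big(U(q)-U(-z_k)\big)&\leq\|z_k+q\|=w_k^*(z_k+q)+\Delta_k(z_k+q),\\
y_k^*\big(U(q)-U(-z_k)\big)&\geq2\|z_k\|-\|z_k-q\|\geq w_k^*(z_k+q)-\Delta_k(z_k-q).
\end{align*}
Consequently, $y_k^*(U(q)-U(q'))-w_k^*(q-q')\to0$ for $q,q'\in Q$. The bounded sequence $y_k^*\circ\widehat U-w_k^*\circ\beta$ thus tends to $0$ pointwise on $\F(Q)$. Evaluating it at $Rx$, we get
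$$ \|\widehat URx\|\geq\lim_ky_k^*(\widehat URx)=\lim_kw_k^*(x)=\|x\|, $$
as required.
\end{proof}

If a subset of $W$ represents $X$, then so do its positive multiples and its supersets. Hence $B_W$ represents $X$ as soon as some bounded set does, and Theorem~\ref{main1} follows from Claims \ref{claim41} and \ref{claim42}.

We turn to the corollaries. If $Z$ is compact, we may assume in (\ref{flat}) that $z_k$ converges in norm and $w_k^*$ converges in the $w^*$-topology. So, for every $x\in E$, there are $z\in Z$ and $w^*\in B_{W^*}$ with
\begin{equation}\label{exact}
w^*(x)=\|x\|,\qquad w^*(z\pm d)=\|z\pm d\|,\quad d\in D.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The case $\dim W\leq1$ is trivial, so let $2\leq\dim W<\infty$. If $W$ is polyhedral, let $Z$ contain one relatively interior point of each facet of $B_W$. Then (\ref{exact}) holds for $E=W$ whenever $D$ is a basis consisting of sufficiently short vectors.

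Conversely, let $B_W$ represent $W$. Then $W$ is flat over a compact set $Z$. Since $D$ spans $W$, there is $c>0$ such that $\sup_{d\in D}|w^*(d)|\geq c\|w^*\|$ on $W^*$. Let $(z,w^*)$ and $(z',v^*)$ be two pairs occurring in (\ref{exact}). Then $(w^*-v^*)(z\pm d)\geq0$ and $(v^*-w^*)(z'\pm d)\geq0$, and so
$$ 2|(w^*-v^*)(d)|\leq(w^*-v^*)(z-z')\leq\|w^*-v^*\|\,\|z-z'\|,\quad d\in D. $$
Thus $\|z-z'\|\geq2c$ unless $w^*=v^*$. By compactness of $Z$, only finitely many functionals occur in (\ref{exact}). They norm $W$, which is therefore polyhedral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
(a) Let $E$ be flat over a bounded set, let $x\in S_E$ and let $z_k,w_k^*$ satisfy (\ref{flat}). Fix $d\in D$ and a sign, and put $w_k=z_k\pm d$. Along any subsequence on which $\|w_k\|$ is bounded away from $0$, we have $w_k^*(x+w_k/\|w_k\|)\to2$. By local uniform convexity, $w_k/\|w_k\|\to x$ along this subsequence. It follows that $\dist(z_k\pm d,\mathbb{R}x)\to0$ for both signs, so $d\in\mathbb{R}x$. Hence $E=\mathbb{R}x$, and Theorem~\ref{main1} applies.

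(b) If $x\in S_E$, then (\ref{exact}) and strict convexity give $z\pm d\in\mathbb{R}x$. Again, $E=\mathbb{R}x$.

(c) In $c_0$, where the positive statement is due to \cite{dutlan}, let $D=\{e_1,e_2,\ldots\}$ be the canonical basis. Then (\ref{exact}) holds with $w^*=\sigma e_n^*$ and $z=2\sigma e_n$ for a suitable index $n$ and sign $\sigma$. In $L_1$, let $D$ consist of the indicators of dyadic intervals. Then (\ref{exact}) holds if $z=w^*$ is a function with values $\pm1$ and $zx=|x|$. So both spaces are flat over bounded sets.

Let $E\neq\{0\}$ be a subspace of $c_0$ which is flat over a compact set $Z$, and fix $d\in D\setminus\{0\}$. Adding the two equalities for $z\pm d$ in (\ref{exact}), we get $w^*(z)=\|z\|\geq\|d\|$. Thus $w^*$ is supported by $\{n:|z(n)|\geq\|d\|\}$. By compactness, all these sets lie in one finite set, and so $\dim E<\infty$.

Finally, suppose that a copy $E$ of $L_1$ in $L_1$ is flat over a compact set. Take a weakly null sequence $x_k\in S_E$ and the corresponding $z_k,w_k^*$ from (\ref{exact}). We may assume that $z_k\to z$ almost everywhere. For $d\in D$, we have $w_k^*\cdot(z_k\pm d)=|z_k\pm d|$, and so $w_k^*z_k=\max\{|z_k|,|d|\}$ almost everywhere. In particular, $|z_k|\geq|d|$. Hence, almost everywhere on $\Omega=\bigcup_{d\in D}\{d\neq0\}$, we have $z\neq0$ and $w_k^*=\mathrm{sign}\,z_k\to\mathrm{sign}\,z$. The functions $x_k$ vanish outside $\Omega$ and are uniformly integrable. Therefore
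$$ 1=\int w_k^*x_k=\int(\mathrm{sign}\,z)\,x_k+o(1)\to0, $$
which is absurd.
\end{proof}

It remains to prove Theorem~\ref{main2}. Let $(G,\|\cdot\|_G)$ be the space from Theorem~\ref{gasp}, and let $f_1,f_2,\ldots$ be given by Theorem~\ref{fonf}. Following the usual way of making a polyhedral norm depend locally on finitely many functionals, we put
$$ \|x\|_0=\sup_n\,(1+1/n)|f_n(x)|,\quad x\in G. $$
There is a bounded linear surjection $q:G\to L_2([0,1])$. Multiplying $q$ by a constant, we arrange that each $u\in L_2$ has a preimage $x$ with $\|x\|_0\leq\frac12\|u\|_{L_2}$. From now on, $G$ carries the equivalent norm
$$ \|x\|=\max\big\{\|x\|_0,\,\|qx\|_{L_1}\big\}. $$

\begin{claim}\label{claim43}
No proper infinite-dimensional subspace of $G$ is Chebyshev.
\end{claim}

\begin{proof}
In view of Theorem~\ref{fonf}, it suffices to verify the assumption of Lemma~\ref{lemma3}. Let $\|r\|=1$. Since $\|r\|_0>\|r\|_G$, there are $N\in\mathbb{N}$ and $\delta>0$ with $(1+1/N)(\|r\|_G+\delta)<\|r\|_0$. The subspace
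$$ H=\{h\in\ker q:f_1(h)=\dots=f_N(h)=0\} $$
has finite codimension in $\ker q$, so $G/H$ is reflexive. Let $h\in\delta B_H$. In the suprema defining $\|r\|_0$ and $\|r+h\|_0$, the first $N$ terms coincide, and the remaining ones are at most $(1+1/N)(\|r\|_G+\delta)$. Thus $\|r+h\|_0=\|r\|_0$. As $q(r+h)=qr$, we get $\|r+h\|=1$.
\end{proof}

The last claim transfers to $G$ a classical argument for the space $L_1$ (cf. \cite{phelps}).

\begin{claim}\label{claim44}
No finite-dimensional subspace $Y\neq\{0\}$ of $G$ is Chebyshev.
\end{claim}

\begin{proof}
By Lyapunov's convexity theorem, there is a measurable function $s$ with values $\pm1$ such that $\int s\cdot qy=0$ for all $y\in Y$. Fix $y_0\in Y\setminus\{0\}$ with $\|y_0\|_0\leq\frac14$ and $\|qy_0\|_{L_2}\leq\frac14$. Let $u=s\,(1+|qy_0|)$, and choose $x\in G$ with $qx=u$ and $\|x\|_0\leq\frac58$. For every $y\in Y$,
$$ \|x-y\|\geq\|u-qy\|_{L_1}\geq\int s\,(u-qy)=\|u\|_{L_1}\geq1. $$
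If $y=0$ or $y=y_0$, then $\|x-y\|_0\leq\frac78$ and $s\,(u-qy)\geq0$, so the first two inequalities are equalities. Thus both $0$ and $y_0$ are nearest points to $x$ in $Y$.
\end{proof}

Claims \ref{claim43} and \ref{claim44} together give Theorem~\ref{main2}.

\end{document}
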